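\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}
\def\R{\mathbb R}\def\P{\mathbb P}\def\E{\mathbb E}\def\SN{\mathbb S_N}
\def\bJ{{\bf J}}\def\HJ{H_{\bJ}}\def\qs{q_\star}\def\Es{E_\star}\def\Gs{G_\star}
\def\b{\beta}\def\ep{\epsilon}\def\err{{\sf Err}}\def\CN{\mathscr C_N}
\def\sb{{\sf b}}\def\sC{{\sf C}}\def\la{\langle}\def\ra{\rangle}

\begin{document}
\title[Spherical spin glass dynamics near critical points]{Dynamics for spherical spin glasses:\\ critical points of any index and exponentially long times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dembo and Subag found the thermodynamic limit, on bounded time intervals, of spherical mixed $p$-spin Langevin dynamics started on a band around a typical local minimum. We extend their theorem to critical points of any index, with exponentially small error probability. We weaken their hypothesis on the number of critical points and show that it cannot be omitted. For strictly stable wells of any mixture at low temperature, we prove that the limit is valid uniformly up to time $e^{cN}$, and that it converges to an FDT solution without aging. For deep wells of the pure models we prove this at all inverse temperatures above the predicted spinodal value $\b_+$, and show that below $\b_+$ the dynamics leave the well.
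\end{abstract}
\maketitle

\section{Introduction}

The Langevin dynamics of mean-field spin glasses have an exact description when the dimension $N$ tends to infinity on a fixed time interval. Metastability and aging, which this description is meant to capture, concern much longer times. We study how far it remains valid, in time and across the landscape, when the dynamics start near a critical point of the energy.

Let $\SN\subset\R^N$ be the sphere of radius $\sqrt N$. For arrays $\bJ^{(p)}$ of independent standard normal variables, set
\[
\HJ(x)=\sum_{p=2}^m b_pN^{-(p-1)/2}\la \bJ^{(p)},x^{\otimes p}\ra,\qquad \nu(r)=\sum_{p=2}^m b_p^2r^p .
\]
Given $\b>0$ and a Brownian motion $B$ in $\R^N$, we consider the soft and the spherical dynamics,
\begin{align}
dx_t&=-f'(|x_t|^2/N)x_t\,dt-\b\nabla\HJ(x_t)\,dt+dB_t,\label{soft}\\
dx_t&=-\tfrac{N-1}{2N}x_t\,dt-\b P_{x_t}\nabla\HJ(x_t)\,dt+P_{x_t}dB_t .\label{hard}
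\end{align}
Here $P_x$ is the projection on $x^\perp$. The function $f'$ is locally Lipschitz, of polynomial growth, and $f'(r)-Ar^{2k-1}$ is bounded below for some $A>0$ and $k>m/4$. The process \eqref{hard} lives on $\SN$ and is reversible for the Gibbs measure of density proportional to $e^{-2\b\HJ}$.

When $x_0$ is independent of $\bJ$, the limit is given by the equations of \cite{CHS,CK}. These were established in \cite{BDG,DGM} for \eqref{soft} and transferred to \eqref{hard} in \cite{Sel1}. Relaxation inside a metastable state was studied non-rigorously in \cite{BBM}, building on the TAP analysis of \cite{KPV}. Dembo and Subag obtained rigorous limits for bands around critical points \cite{DS}, and later for Gibbs distributed initial conditions \cite{DS2}. In these theorems the time horizon is fixed. On exponential time scales, lower bounds on the energy reached are known \cite{Sel1}, as is a plateau of the stationary correlation function in the shattered phase \cite{EMS}.

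We recall the setting of \cite{DS}. Fix $\qs>0$ and $|q_o|\le\qs$. Given $\bJ$ and $\sigma\in\qs\SN$, let $\P_{\bJ,\sigma}$ be the law of $(x,B)$ when $x_0$ is uniform on the band $\{x\in\SN:\la x,\sigma\ra=Nq_o\}$. The observables are
\[
C_N(s,t)=\frac{\la x_s,x_t\ra}N,\quad \chi_N(s,t)=\frac{\la x_s,B_t\ra}N,\quad q_N(s)=\frac{\la x_s,\sigma\ra}N,\quad H_N(s)=-\frac{\HJ(x_s)}N .
\]
Let $I_N,I_N'$ be open intervals whose endpoints tend to $\Es$ and $\Gs$, respectively. Denote by $\CN$ the set of $\sigma\in\qs\SN$ such that
\begin{equation}\label{CP}
\HJ(\sigma)=-NE,\qquad \nabla\HJ(\sigma)=-G\sigma
\end{equation}
for some $(E,G)\in I_N\times I'_N$. In a pure model ($\nu=b_m^2r^m$) only pairs with $G=mE/\qs^2$ are considered. We write $\P_{E,G}$ for the joint law of $(\bJ,x,B)$ when $\sigma$ is fixed and $\bJ$ is conditioned on \eqref{CP}.

Let $v(r)=\lambda_0\nu(r)+\lambda_1r\nu'(r)$ be determined by $v(\qs^2)=\Es$ and $v'(\qs^2)=\Gs$. The limit consists of functions $q$, $H$, a symmetric $C$, and $\chi(s,t)=\int_0^tR(s,u)du$. They satisfy $q(0)=q_o$, $C(0,0)=R(s,s)=1$ and $R(s,t)=0$ for $s<t$. For $s>t$, with $K(s)=C(s,s)$,
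\begin{align}
\partial_sR(s,t)&=-\mu(s)R(s,t)+\b^2\int_t^sR(u,t)R(s,u)\nu''(C(s,u))\,du,\label{eqR}\\
\partial_sC(s,t)&=-\mu(s)C(s,t)+{\sf A}(s,t),\qquad K'(s)=1-2\mu(s)K(s)+2{\sf A}(s,s),\label{eqC}\\
q'(s)&=-\mu(s)q(s)+\b^2\int_0^sR(s,u)q(u)\nu''(C(s,u))\,du+\qs^2W(s),\label{eqq}\\
H(s)&=v(q(s))+\b\int_0^sR(s,u)\nu'(C(s,u))\,du-\b\nu'(q(s))\Lambda(s),\label{eqH}
\end{align}
where
\begin{align*}
\Lambda(s)&=\frac1{\nu'(\qs^2)}\int_0^sR(s,u)\nu'(q(u))\,du,\qquad W(s)=\b v'(q(s))-\b^2\nu''(q(s))\Lambda(s),\\
{\sf A}(s,t)&=\b^2\int_0^sR(s,u)\nu''(C(s,u))C(u,t)\,du+\b^2\int_0^tR(t,u)\nu'(C(s,u))\,du\\
&\qquad-\b^2\nu'(q(s))\Lambda(t)+q(t)W(s).
\end{align*}
For \eqref{soft} one takes $\mu=f'(K)$. For \eqref{hard} one takes $K\equiv1$, that is, $\mu(s)=\frac12+{\sf A}(s,s)$. The error is
\[
\err_{N,T}=\sup\big\{|C_N-C|(s,t)+|q_N-q|(s)+|H_N-H|(s)+|(\chi_N-\chi)(s,t)-(\chi_N-\chi)(s,t')|\big\},
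\]
the supremum being over $s,t,t'\in[0,T]$ with $|t-t'|\le1$. For fixed $T$ this is equivalent to the error used in \cite{DS}. We use increments of $\chi_N$ because $\chi_N(s,t)$ itself fluctuates on the scale $\sqrt{t/N}$.

We rely on two results of Dembo and Subag.
\begin{itemize}
\item \cite[Theorem 1.1]{DS}: for \eqref{soft} and fixed $T$, $\err_{N,T}\to0$ in $\P_{\Es,\Gs}$-probability.
\item \cite[Proposition 1.6]{DS}: if $\varphi:=1+2\b q_ov'(q_o)>0$, the solutions for $f_L(r)=L(r-1)^2+\frac{\varphi}{4k}r^{2k}$ converge on $[0,T]^2$, uniformly as $L\to\infty$, to the unique bounded solution with $K\equiv1$.
\end{itemize}
Whenever \eqref{hard} is considered, we assume that $\varphi>0$.

Their main result \cite[Theorem 1.5]{DS} concerns \eqref{soft}, fixed $T$, and local minima, namely $\Es>0$ and $\Gs>2\sqrt{\nu''(\qs^2)}$. It states that the left side of \eqref{ann} below is $o(\E\#\CN)$. It follows there that a uniformly chosen point of $\CN$ obeys the limit, provided that
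\begin{equation}\label{conc0}
\lim_{a\downarrow0}\liminf_{N\to\infty}\P(\#\CN>a\,\E\#\CN)=1 .
\end{equation}
Our first theorem removes the restriction on $(\Es,\Gs)$, gives an exponential rate, and weakens \eqref{conc0}.

\begin{theo}\label{thm-all}
Consider \eqref{soft} or \eqref{hard}, with any $(\Es,\Gs)$. For all $T,\ep>0$ there is $c>0$ such that for large $N$,
\begin{align}
\sup_{(E,G)\in I_N\times I_N'}\P_{E,G}(\err_{N,T}>\ep)&\le e^{-cN},\label{cond}\\
\E\sum_{\sigma\in\CN}\P_{\bJ,\sigma}(\err_{N,T}>\ep)&\le e^{-cN}\,\E\#\CN .\label{ann}
\end{align}
Consequently, the following hold with probability tending to one.
\begin{itemize}
\item[(i)] If $N^{-1}\log(\#\CN/\E\#\CN)\to0$ in probability, then the average of $\P_{\bJ,\sigma}(\err_{N,T}>\ep)$ over $\sigma\in\CN$ is at most $e^{-cN/2}$.
\item[(ii)] If $\E\#\CN\le e^{o(N)}$, then $\P_{\bJ,\sigma}(\err_{N,T}>\ep)\le e^{-cN/2}$ for every $\sigma\in\CN$.
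\end{itemize}
\end{theo}

Let $E_0(p)$ be the ground state energy of the model $\nu=r^p$, and take $\qs=1$ and slowly shrinking windows. For this model, (i) applies when $p\ge3$ and $2\sqrt{1-1/p}<\Es<E_0(p)$ by \cite{Sub1}. When $p\ge32$ it applies to all $\Es\in(0,E_0(p))$ by \cite{SZ}, which includes saddles of extensive index. Part (ii) needs no second moment estimate. It applies to the ground states of the pure models \cite{ABC} and, more generally, of 1RSB models \cite{HS2}.

One would like to dispense with any hypothesis on $\#\CN$. This is impossible, even for local minima.

\begin{prop}\label{prop-counter}
Let $\nu(r)=r^2/2+r^4/48+r^m/m$ with $m$ large, and $\qs=1$. There exist $\Es>0$, $\Gs>2\sqrt{\nu''(1)}$, windows $I_N,I_N'$, $q_o\in(0,1)$ and $\ep>0$ with the following property. For \eqref{soft} and any $f,\b,T$, with probability tending to one, $\CN$ is non-empty and $\P_{\bJ,\sigma}(\err_{N,T}>\ep)\ge\frac12$ for every $\sigma\in\CN$.
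\end{prop}

We turn to long times. For $\nu=r^p$, $p\ge3$, $\qs=1$ and $\Es>2\sqrt{1-1/p}$, define $y\in(0,1)$ and $\b_+$ by
\begin{equation}\label{betaplus}
\Gs=p\Es=\sqrt{p(p-1)}\,(y+y^{-1}),\qquad \b_+=\frac y4\sqrt{\frac p{p-1}}\Big(1-\frac2p\Big)^{1-p/2}.
\end{equation}
The TAP equation
\begin{equation}\label{TAP}
2\b\sqrt{p(p-1)}\,(1-\alpha^2)\alpha^{p-2}=y
\end{equation}
has a root $\alpha\in(\sqrt{1-2/p},1)$ exactly when $\b>\b_+$, and this root is then unique.

\begin{theo}\label{thm-long}
For \eqref{hard}, all conclusions of Theorem \ref{thm-all} hold with $T=e^{cN}$, for some $c=c(\ep)>0$, in each of the following cases.
\begin{itemize}
\item[(a)] \emph{High temperature:} $\b$ is small enough, depending on $\nu,\qs,\Es,\Gs$.
\item[(b)] \emph{Stable wells at low temperature:} $\nu$ is arbitrary and, for some $\gamma\in(0,1)$,
\[
|\Es|\le\gamma^{-1},\qquad 2\sqrt{\nu''(\qs^2)}+\gamma\le\Gs\le\gamma^{-1},\qquad 1-\eta\le q_o\le\qs\le1,\qquad \b\ge\b_1,
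\]
where $\eta>0$ and $\b_1<\infty$ depend only on $\nu$ and $\gamma$.
\item[(c)] \emph{Deep wells, up to the spinodal:} $\nu=r^p$ with $p\ge3$, $\qs=1$, $\Es\ge E_1$ for an absolute constant $E_1$, $\b>\b_+$, and $\sqrt{(1+\alpha^2)/2}\le q_o\le1$. If $\b\ge2\b_+$, any $q_o\in[\alpha,1]$ is allowed.
\end{itemize}
\end{theo}

\begin{remark}
The exponential order of the horizon cannot be improved in general. With high probability the spectral gap of \eqref{hard} is at least $e^{-O(N)}$. For even $\nu$, the mean of $q_N$ is therefore close to zero after a time $e^{O(N)}$, whereas $q(t)$ has a positive limit in cases (b) and (c).
\end{remark}

Section \ref{sec-fdt} describes the large time behavior of \eqref{eqR}--\eqref{eqH}. Theorem \ref{thm-all} is proved in Section \ref{sec-all} and Proposition \ref{prop-counter} in Section \ref{sec-counter}. In Section \ref{sec-memory} we reduce the long time results to a loss of memory property. It is verified in Section \ref{sec-ab} for cases (a) and (b), and in Section \ref{sec-c} for case (c).

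\section{Large time asymptotics: the FDT regime and the spinodal}\label{sec-fdt}

It is conjectured in \cite[Section 2]{DS} that the solution of the spherical equations has a stationary limit at every $\b$. For pure models the prediction there is that, started close to $\sigma$ at $\b>\b_+$, it stays localized and does not age. Convergence is treated in \cite{DS} only for small $\b$, where $q(t)\to0$, and for the solvable case $m=2$. We prove it in all cases of Theorem \ref{thm-long}.

\begin{theo}\label{thm-fdt}
In each case of Theorem \ref{thm-long}, $q(t)$, $H(t)$ and $\mu(t)$ converge as $t\to\infty$. Moreover, $C(t+\tau,t)\to D(\tau)$ uniformly in $\tau\ge0$ and $R(t+\tau,t)\to-2D'(\tau)$ locally uniformly, where $D(0)=1$ and
\begin{equation}\label{MCT}
D'(\tau)=-\frac12-\int_0^\tau\big[\mu(\infty)+2\b^2\big(\nu'(D(u))-\nu'(1)\big)\big]D'(\tau-u)\,du .
\end{equation}
The limit $D(\infty)$ exists, so there is no aging: $C(s,t)\to D(\infty)$ whenever $t\to\infty$ and $s-t\to\infty$. In case (b), $q(\infty)\ge\qs/2$.
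\end{theo}

For deep wells we identify the limit and show that $\b_+$ is the exact threshold.

\begin{theo}\label{thm-spin}
Let $\nu=r^p$, $p\ge3$, $\qs=1$ and $\Es\ge E_1$.
\begin{itemize}
\item[(i)] If $\b>\b_+$ and $q_o$ is as in Theorem \ref{thm-long}(c), then $q(\infty)=\alpha>\sqrt{(p-2)/p}$, $D(\infty)=\alpha^2$, and
\[
H(\infty)=\alpha^p\Es+2\b\big[1-\alpha^{2p}-p\alpha^{2p-2}(1-\alpha^2)\big].
\]
\item[(ii)] If $\b<\b_+$, then $\limsup_{t\to\infty}q(t)\le\sqrt{(p-2)/(p+2)}$ for every $q_o\in[0,1]$.
\end{itemize}
\end{theo}

\begin{remark}
For mixed models, \cite[Section 2]{DS} finds a localized solution with $D(\infty)=q(\infty)^2/\qs^2$ only under a relation between $\qs$, $\Gs$ and $\b$. Case (b) shows that at low temperature there is no aging whether or not this relation holds.
\end{remark}

\begin{remark}
We fall short of the full prediction, which is Theorem \ref{thm-spin}(i) for all $\Es>2\sqrt{1-1/p}$. For the remaining energies we obtain localization and convergence only at low temperature, from case (b). Our constant $E_1$ is large. The statements about the limit equations and $\P_{E,G}$ apply to every $p\ge3$, but critical points with $\Es\ge E_1$ typically exist only for large $p$. Since $E_0(p)\to\infty$, case (c) then covers the ground state and all but a vanishing fraction of the energy range of local minima. In (ii) we do not prove that $q(t)\to0$.
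\end{remark}

\section{Proof of Theorem \ref{thm-all}}\label{sec-all}

We write $\sC$ for constants independent of $N$. An event holds \emph{with overwhelming probability} (w.o.p.) if for some $c>0$ and all large $N$ its $\P_{E,G}$-probability is at least $1-e^{-cN}$, uniformly over $I_N\times I'_N$. When the event involves the horizon $e^{cN}$, the same $c$ is meant. Decreasing $c$ only weakens such a statement.

\subsection{The conditional model}
For a polynomial $\sum_{p\le m}N^{-(p-1)/2}\la T_p,x^{\otimes p}\ra$ with symmetric tensors $T_p$, define its norm as $N^{-1/2}\sum_p\|T_p\|_{\rm inj}$, where $\|\cdot\|_{\rm inj}$ is the injective norm. On balls of radius $O(\sqrt N)$ we then have $\|\nabla^j\HJ\|\le\sC\|\HJ\|N^{1-j/2}$. For a standard Gaussian $k$-array $g$ in dimension at most $N$, the Sudakov--Fernique inequality gives $\E\|g\|_{\rm inj}\le k\sqrt N$. By Gaussian concentration,
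\begin{equation}\label{inj}
\P(\|g\|_{\rm inj}>2k\sqrt N)\le e^{-N/2}.
\end{equation}
Under $\P_{E,G}$,
\begin{equation}\label{decomp}
\HJ(x)=H_{\Pi g}(x)-Nv_{E,G}(\la x,\sigma\ra/N),
\end{equation}
where $g$ is standard Gaussian, $\Pi$ is an orthogonal projection, and $v_{E,G}$ is defined like $v$ and is linear in $(E,G)$; see \cite[Remark 1.4]{DS}. By \eqref{inj} and Anderson's inequality, $\|\HJ\|\le M$ w.o.p. The constant $M$ is locally uniform in $(\qs,\Es,\Gs)$.

Both dynamics have the form
\begin{equation}\label{integ}
x_t=x_0+\int_0^t\sb(x_u)\,du+B_t-n_t,\qquad \sb(x)=-\b\nabla\HJ(x)-\mu_N(x)x .
\end{equation}
For \eqref{soft}, $\mu_N(x)=f'(|x|^2/N)$ and $n\equiv0$. For \eqref{hard},
\[
\mu_N(x)=\frac{N-1}{2N}-\frac\b N\la x,\nabla\HJ(x)\ra,\qquad n_t=\frac1N\int_0^tx_u\la x_u,dB_u\ra .
\]
In the latter case the quadratic variation of $n_t$ has trace $t$. Hence $\cosh(\theta|n_t|)e^{-\theta^2t/2}$ is a supermartingale for each $\theta$, and for every $\delta>0$,
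\begin{equation}\label{nsmall}
\sup_{t\le T}|n_t|\le\delta\sqrt N\qquad\text{w.o.p.}
\end{equation}

We shall use the following pathwise stability. Suppose that a solution of \eqref{integ} stays in the ball of radius $M\sqrt N$ up to time $T$, and that $\|\HJ\|\le M$. Change $\HJ$ by at most $\delta$ in norm, and change $x_0$ and $B-n$ by at most $\delta\sqrt N$. For small $\delta$, any solution of the new equation is within $\sC\delta\sqrt N$ of the old one on $[0,T]$. This follows from Gronwall's lemma, applied until the distance reaches $\sqrt N$.

The next lemma passes from \eqref{soft} to \eqref{hard}, as was done in \cite{Sel1} for $x_0$ independent of $\bJ$.

\begin{lem}\label{lem-hard}
For \eqref{hard} and fixed $T$, we have $\err_{N,T}\to0$ and $\int_0^T\mu_N(x_u)du\to\int_0^T\mu(u)du$ in $\P_{\Es,\Gs}$-probability.
\end{lem}
\begin{proof}
Let $x^L$ solve \eqref{soft} with $f=f_L$ and the same $\bJ$, $x_0$ and $B$. Put $K_t=|x^L_t|^2/N$ and $\hat x=x^L/\sqrt K$. By the two results of \cite{DS}, as $N\to\infty$ and then $L\to\infty$, the observables of $x^L$ converge to the spherical solution and $\sup_{t\le T}|K_t-1|\to0$. By It\^o's formula, $\hat x$ solves the spherical version of \eqref{integ} with $n$ replaced by $\hat n$, where
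\[
d\hat n=\b P_{\hat x}\big[K^{-1/2}\nabla\HJ(x^L)-\nabla\HJ(\hat x)\big]dt+\tfrac{N-1}{2N}(K^{-1}-1)\hat x\,dt+(I-K^{-1/2}P_{\hat x})\,dB .
\]
Stopping when $|K-1|$ reaches a small level and using Doob's inequality, we get $N^{-1/2}\sup_{t\le T}|\hat n_t|\to0$ in the same limit. Stability and \eqref{nsmall} give $N^{-1/2}\sup_{t\le T}|x_t-x^L_t|\to0$, which proves the first claim.

Next compare It\^o's formula for $K_t$ with the equation for $K$ in \eqref{eqC}. For fixed $L$, it shows that $-\frac\b N\int_0^T\la x^L_u,\nabla\HJ(x^L_u)\ra du$ tends to $\int_0^T{\sf A}(u,u)du$, computed from the solution for $f_L$. Letting $L\to\infty$ proves the second claim.
\end{proof}

\begin{proof}[Proof of \eqref{cond}]
Realize $(\HJ,x_0,B)$ from a Gaussian triple $\omega=(g,z,B)$, using \eqref{decomp} and
\[
x_0=q_o\qs^{-2}\sigma+\big(N-Nq_o^2/\qs^2\big)^{1/2}z/|z|,
\]
with $z$ standard in $\sigma^\perp$. Fix $M$ large and then $\delta$ small. Consider those $\omega$ for which, with parameters $(\Es,\Gs)$, equation \eqref{integ} holds and
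\[
\err_{N,T}\le\tfrac\ep2,\quad\|\HJ\|\le M,\quad|z|\ge\tfrac12\sqrt N,\quad\sup_{t\le T}(|x_t|+|B_t|)\le M\sqrt N,\quad\sup_{t\le T}|n_t|\le\delta\sqrt N .
\]
For large $N$ they contain a compact set $\mathcal A$ of probability at least $\frac12$. By Borell's inequality \cite{Bor}, with probability at least $1-e^{-\delta^2N/2}$ a sample $\tilde\omega$ is within Cameron--Martin distance $\delta\sqrt N$ of some $\omega\in\mathcal A$.

Run the dynamics from $\tilde\omega$ with parameters $(E,G)\in I_N\times I_N'$. Its Hamiltonian differs from that of $\omega$ by $\sC\delta+o(1)$ in norm. Its initial point and Brownian path differ by at most $\sC\delta\sqrt N$. On the event \eqref{nsmall} for this run, stability gives $\err_{N,T}\le\ep/2+\sC\delta+o(1)\le\ep$.
\end{proof}

\subsection{From the conditional model to critical points}
The restriction on $\Gs$ in \cite{DS} serves to bound a ratio of moments of a determinant by a constant. In view of \eqref{cond}, a subexponential bound is enough, and such a bound holds for all $G$. The regularization below is standard in the study of random determinants, cf.\ \cite{BBMc}.

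\begin{lem}\label{lem-KR}
Let $\psi(\sigma,\bJ)\in[0,1]$ be measurable and invariant under joint rotations of $\sigma$ and $\HJ$. Then
\[
\E\sum_{\sigma\in\CN}\psi(\sigma,\bJ)\le e^{\sC N^{2/3}}\sup_{(E,G)\in I_N\times I_N'}(\E_{E,G}\psi)^{1/2}\;\E\#\CN .
\]
\end{lem}
\begin{proof}
The weighted Kac--Rice formula \cite[Theorem 6.4]{AW} gives
\begin{equation}\label{KR}
\E\sum_{\sigma\in\CN}\psi=\int_{I_N\times I_N'}\E_{E,G}\big[\psi\,|\det\nabla^2_{\rm sp}\HJ(\sigma)|\big]\,\eta_N(dE,dG),
\end{equation}
where the measure $\eta_N$ does not depend on $\psi$. The cited formula is stated for bounded continuous weights. It identifies two finite measures in $(\sigma,\bJ)$, so it extends to measurable weights.

Under $\P_{E,G}$, with $n=N-1$,
\begin{equation}\label{Hess}
\nabla^2_{\rm sp}\HJ(\sigma)\overset d=\sqrt{\nu''(\qs^2)n/N}\;{\bf M}+G\,{\bf I},
\end{equation}
where ${\bf M}=(X+X^\top)/\sqrt{2n}$ for a standard Gaussian $n\times n$ matrix $X$; see \cite[Section 4.1]{BSZ}. By Cauchy--Schwarz, and \eqref{KR} with $\psi\equiv1$, it suffices to show that uniformly in $a\in\R$,
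\begin{equation}\label{det}
\E\det({\bf M}+a)^2\le e^{\sC n^{2/3}}\big(\E|\det({\bf M}+a)|\big)^2 .
\end{equation}
Let $Y=\frac12\sum_i\log(\theta_i^2+\delta^2)$, where $\theta_i$ are the eigenvalues of ${\bf M}+a$. By the Hoffman--Wielandt inequality, $Y$ is a $(\sqrt2\delta)^{-1}$-Lipschitz function of $X$. So the left side of \eqref{det} is at most $\E e^{2Y}\le e^{2\E Y+\delta^{-2}}$. The expected number of $\theta_i$ in an interval $I$ is at most $\sC n|I|$, uniformly in $a$ \cite[Theorem 1]{APS}. Hence
\[
\E Y-\E\log|\det({\bf M}+a)|\le\sC n\int_\R\tfrac12\log(1+\delta^2/\theta^2)\,d\theta=\pi\sC n\delta .
\]
Jensen's inequality and the choice $\delta=n^{-1/3}$ give \eqref{det}.
\end{proof}

Taking $\psi=\P_{\bJ,\sigma}(\err_{N,T}>\ep)$ and decreasing $c$, we obtain \eqref{ann} from \eqref{cond}. By Markov's inequality, the sum in \eqref{ann} is at most $e^{-2cN/3}\E\#\CN$ with probability at least $1-e^{-cN/3}$. This yields (i) and (ii). These deductions remain valid when $T$ depends on $N$. \qed

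\section{Proof of Proposition \ref{prop-counter}}\label{sec-counter}

We take $\Es$ to be the ground state energy. By \cite{CS,JT}, for any mixture $N^{-1}\max_{\SN}(-\HJ)$ converges in probability to
\begin{equation}\label{GS}
\Es=\min_\phi\frac12\int_0^1\Big(\nu''\phi+\frac1\phi\Big)dr .
\end{equation}
The minimum is over continuous, non-negative, non-increasing, concave $\phi$, and it is attained. Let $\phi$ be the minimizer, let $H_p$ be the part of $\HJ$ of degree $p$, and put
\[
e_p=b_p^2\,p(p-1)\int_0^1r^{p-2}\phi\,dr,\qquad \Gs=\sum_pp\,e_p .
\]

\emph{Step 1: $\phi$ is not affine and $\Gs>2\sqrt{\nu''(1)}$.} Here $\nu''=\phi_0^{-2}+(m-1)r^{m-2}$, where $\phi_0=(1+r^2/4)^{-1/2}$ is decreasing and strictly concave on $[0,1]$. Thus $\phi$ minimizes
\[
\mathcal D(\phi)+(m-1)\int_0^1r^{m-2}\phi\,dr,\qquad\text{where}\quad \mathcal D(\phi)=\int_0^1\frac{(\phi/\phi_0-1)^2}\phi\,dr .
\]
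The test function $\min\{\phi_0,(1-r+1/m)/w\}$ gives a value of at most $w\log(m+1)+2/(mw)$. Taking $w=(m\log m)^{-1/2}$, we get $\mathcal D(\phi)=O(\sqrt{\log m/m})$. So $\phi\to\phi_0$ in measure as $m\to\infty$, and $\phi$ is not affine for large $m$.

Suppose that $e_m\le3/\sqrt m$. Since $e_m\ge\phi(1-1/m)/3$, concavity gives $\phi(1-u)\le9\sqrt m\,u$ for $u\ge1/m$. Integrating over $1/m\le u\le1/(30\sqrt m)$ yields $\mathcal D(\phi)\ge(36\sqrt m)^{-1}\log(\sqrt m/30)$, which is impossible for large $m$. Therefore $\Gs\ge me_m>3\sqrt m>2\sqrt{\nu''(1)}$.

\emph{Step 2: the points of $\CN$.} We use a standard convexity argument, cf.\ \cite{CS,Sel2}. Replace $b_p$ by $(1+\theta)b_p$ and use $\phi$ as a test function in \eqref{GS}. With probability tending to one,
\[
N^{-1}\max_{\SN}(-\HJ-\theta H_p)\le\Es+(\theta+\theta^2/2)e_p+o(1).
\]
Taking $\theta$ small and of either sign, we see that $-H_p(\sigma)/N=e_p+o(1)$, uniformly over $\sigma$ with $-\HJ(\sigma)/N=\Es+o(1)$. By Euler's identity, the global minimizer belongs to $\CN$ if the windows shrink slowly enough.

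\emph{Step 3: the energy at time zero.} Fix $q_o\in(0,1)$, and let $Y(\sigma)$ be the average of $\HJ$ over the band around $\sigma$, minus $\HJ(q_o\sigma)$. This is a centered Gaussian variable. For independent uniform points $u,u'$ of $\SN\cap\sigma^\perp$, its variance is
\[
N\,\E\big[\nu\big(q_o^2+(1-q_o^2)\la u,u'\ra/N\big)-\nu(q_o^2)\big]=O(1).
\]
On the event $\|\HJ\|\le M$, the map $Y$ is $\sC\sqrt N$-Lipschitz, as one sees by rotating one band onto another. A union bound over a net gives $\sup_\sigma|Y(\sigma)|=o(N)$ in probability. By concentration of measure on the band and Step 2, $H_N(0)$ concentrates at $\sum_pe_pq_o^p$, uniformly over $\sigma\in\CN$.

In contrast, \eqref{eqH} gives $H(0)=\sum_pb_p^2(\lambda_0+\lambda_1p)q_o^p$. Write $\phi(r)=\phi(1)+\int_{[0,1)}(1-r\vee t)\,\varrho(dt)$ for a non-negative measure $\varrho$. Then
\[
e_p/b_p^2=p\,\phi(1)+\int(1-t^p)\,\varrho(dt).
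\]
By Step 1, $\varrho$ charges $(0,1)$, so the right side is strictly concave in $p$. It cannot equal $\lambda_0+\lambda_1p$ at the three points $p=2,4,m$. The two polynomials in $q_o$ are therefore different, and we choose $q_o$ at which they differ. \qed

\section{Loss of memory and uniform convergence}\label{sec-memory}

From now on we consider \eqref{hard}. The following lemma lets us use differential inequalities on exponential time scales, in the spirit of \cite{Sel1}.

\begin{lem}\label{lem-mart}
Let $M_t$ be a continuous martingale with $d\la M\ra_t\le\sC\,dt/N$, and let $\kappa,\delta>0$. Then w.o.p.\ $|\int_0^te^{-\kappa(t-u)}dM_u|\le\delta$ for all $t\le e^{cN}$. Consequently, if $dZ\le(-\kappa Z+a_t)dt+dM$ up to a stopping time, then w.o.p., until that time and for $t\le e^{cN}$,
\[
Z_t\le e^{-\kappa t}Z_0+\int_0^te^{-\kappa(t-u)}a_u\,du+\delta .
\]
\end{lem}
\begin{proof}
Fix $\delta'>0$. By the exponential martingale inequality and a union bound, w.o.p.\ $|M_t-M_j|\le\delta'$ for all integers $j\le e^{cN}$ and $t\in[j,j+1]$. Integrating by parts on each unit interval bounds the stochastic integral by $2\delta'(1+\sum_{j\ge0}e^{-\kappa j})$. The second claim is variation of constants.
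\end{proof}

For $h\ge0$, let $x^h$ solve \eqref{hard} on $[h,\infty)$ with the same $\bJ$ and $B$, started from an independent uniform point of the band. We take $x^0=x$. We say that \emph{memory is lost} if there is a process $x^*$ on $\SN$ with the following two properties.
\begin{itemize}
\item[(M1)] For every $\ep>0$ there is $T_0\ge1$ such that w.o.p., with constants independent of $h$, we have $|x^h_t-x^*_t|\le\ep\sqrt N$ for all $t\in[h+T_0,e^{cN}]$.
\item[(M2)] For each fixed $S\ge1$, the total variation distance between the laws of $(\bJ,(x^*_t)_{t\le S})$ and $(\bJ,(x^*_{S-t})_{t\le S})$ tends to zero.
\end{itemize}
In the next proof and in Section \ref{sec-c}, limits in probability are taken under $\P_{\Es,\Gs}$. This is allowed, since the windows may be enlarged to contain $(\Es,\Gs)$.

\begin{prop}\label{prop-memory}
If memory is lost, then the conclusions of Theorems \ref{thm-long} and \ref{thm-fdt} hold, apart from the lower bound on $q(\infty)$.
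\end{prop}
\begin{proof}
Fix $\ep$ and the corresponding $T_0$. The constants in $O(\ep)$ below do not depend on $T_0$. For $a,b\ge0$ define a random function of $(u,u',u'')\in[0,2]^3$ by
\[
\Xi_{a,b}=\big(C_N(a+u,b+u'),\ \chi_N(a+u,b+u')-\chi_N(a+u,b+u''),\ q_N(a+u),\ H_N(a+u)\big).
\]
Define $\xi_{a,b}$ in the same way from the limit functions. Note that $\Xi_{a,b}$ depends only on $\bJ$, on the path over $[a,a+2]$ and $[b,b+2]$, and on the increments of $B$ over $[b,b+2]$.

\emph{Reduction to bounded times.} Let $a\le b$; in the other case exchange the roles of the two intervals. Put
\[
a'=a\wedge T_0,\qquad b'=a'+(b-a)\wedge(T_0+2).
\]
Define $\widetilde\Xi_{a,b}$ as follows. On $[a,a+2]$, replace $x$ by $x^{a-a'}$. On $[b,b+2]$, replace it by $x^{a-a'}$ if $b-a<T_0+2$, and by $x^{b-T_0}$ otherwise. In the second case the two pieces use independent initial points and disjoint increments of $B$. By time homogeneity, $\widetilde\Xi_{a,b}$ and $\widetilde\Xi_{a',b'}$ have the same law in both cases.

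W.o.p., $\|\HJ\|\le M$ and the increments of $B$ over $[b,b+2]$ are $O(\sqrt N)$. So by (M1), w.o.p.\ $\|\Xi_{a,b}-\widetilde\Xi_{a,b}\|_\infty=O(\ep)$, with constants uniform in $a,b\le e^{cN}$. The same holds for $(a',b')$. Since $a',b'\le2T_0+2$, the bound \eqref{cond} now shows that, with uniform constants,
\[
\|\Xi_{a,b}-\xi_{a',b'}\|_\infty=O(\ep)\qquad\text{w.o.p.}
\]
Fixing $a,b$ and letting $N\to\infty$ gives
\begin{equation}\label{compress}
\|\xi_{a,b}-\xi_{a',b'}\|_\infty=O(\ep)\qquad\text{for all }a,b\ge0 .
\end{equation}
Combine the last two displays and take a union bound over integers $a,b\le e^{c'N}$, with $c'$ much smaller than $c$. This proves \eqref{cond} with an exponential horizon. The other conclusions of Theorem \ref{thm-long} follow from Lemma \ref{lem-KR}, as before.

\emph{Convergence.} For $t\ge T_0$, \eqref{compress} shows that $q(t)$ and $H(t)$ are within $O(\ep)$ of their values at $T_0$. It also shows that $C(t+\tau,t)$ is within $O(\ep)$ of $C(T_0+\tau\wedge(T_0+2),T_0)$. Hence $q(\infty)$, $H(\infty)$, the uniform limit $D(\tau)$ and $D(\infty)$ all exist.

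By (M1), $|\mu_N(x_t)-\mu_N(x^h_t)|=O(\ep)$ for $t\ge h+T_0$. Integrating in $t$, and using Lemma \ref{lem-hard} and the continuity of $\mu$, we get $|\mu(t)-\mu(t-h)|=O(\ep)$. So $\mu(\infty)$ exists.

Iterating \eqref{eqR} expresses $e^{\int_t^s\mu}R(s,t)$ as a series over non-crossing pairings; see \cite[Section 2]{DGM}. Its $n$-th term is an integral of $n$ factors $\b^2\nu''(C)$, and is at most $(4\b^2\nu''(1)(s-t)^2)^n/(2n)!$ in absolute value. Therefore $R(t+\tau,t)$ converges locally uniformly to a function $R_\infty(\tau)$ with $R_\infty(0)=1$ and
\begin{equation}\label{Rinf}
R_\infty'(\tau)=-\mu(\infty)R_\infty(\tau)+\b^2\int_0^\tau R_\infty(\tau-u)R_\infty(u)\nu''(D(u))\,du .
\end{equation}

\emph{The FDT relation.} Fix $\tau$ and $h\ge T_0$, and let $V=\int_h^{h+\tau}\sb(x_u)du$. By \eqref{integ} and \eqref{nsmall}, in probability,
\[
\frac{\la x_{h+\tau},V\ra}N\to1-C(h+\tau,h)-\int_h^{h+\tau}R(h+\tau,u)\,du,\qquad \frac{\la x_h,V\ra}N\to C(h+\tau,h)-1 .
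\]
Replacing $x$ by $x^*$ changes both left sides by $O(\ep\tau)$. Reversing time on $[0,2h+\tau]$ exchanges them. By (M2), the two limits differ by $O(\ep\tau)$. Letting $h\to\infty$ and then $\ep\to0$ gives $\int_0^\tau R_\infty=2(1-D(\tau))$, that is, $R_\infty=-2D'$. With this substitution \eqref{Rinf} is the derivative of \eqref{MCT}, and $D'(0)=-\frac12$.
\end{proof}

\section{High and low temperature: cases (a) and (b)}\label{sec-ab}

In both cases the drift contracts distances. Convexity was used in a similar way in \cite{GJ} at high temperature, and in \cite{HS1} near the optimum of a topologically trivial landscape. For $x,x'\in\SN$,
\begin{equation}\label{contr}
\la x-x',\sb(x)-\sb(x')\ra=-\b\la x-x',\nabla\HJ(x)-\nabla\HJ(x')\ra-\tfrac12\big(\mu_N(x)+\mu_N(x')\big)|x-x'|^2 .
\end{equation}
Let $x_t,x_t'$ solve \eqref{hard} with the same $B$, and set $Z=|x-x'|^2/N$. Since $\|P_x-P_{x'}\|_{\rm HS}^2\le2$, It\^o's formula gives
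\begin{equation}\label{ZZ}
dZ\le\tfrac2N\big[\la x-x',\sb(x)-\sb(x')\ra+1\big]dt+dM,\qquad d\la M\ra\le\sC\,dt/N .
\end{equation}

\emph{Case (a).} For small $\b$ we have $\varphi>0$, and on $\{\|\HJ\|\le M\}$ the quantity \eqref{contr} is at most $-\frac14|x-x'|^2$. Let $x^*$ solve \eqref{hard}, started from the Gibbs measure. Then (M1) follows from \eqref{ZZ} and Lemma \ref{lem-mart}, and (M2) from reversibility.

\emph{Case (b).} Here $\sC$ and $M$ depend only on $\nu$ and $\gamma$. Since $v'(\qs^2)=\Gs\ge\gamma$, we have $\varphi>0$ for small $\eta$. Let $e=\sigma/\qs$ and $\mathcal B_r=\{x\in\SN:|x-e|\le r\sqrt N\}$. We choose $r\le\frac12$ small, then $\eta\le r^2/2$ small, and then $\b_1$ large. The initial band is contained in $\mathcal B_r$.

By \eqref{Hess} and concentration of the GOE norm, w.o.p.\ the Euclidean Hessian of $\HJ$ at $\sigma$, restricted to $\sigma^\perp$, has norm at most $2\sqrt{\nu''(\qs^2)}+\gamma/4$. We work on this event and on $\{\|\HJ\|\le M\}$.

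Let $x,x'\in\mathcal B_{2r}$. The segment joining them is within $3r\sqrt N$ of $\sigma$, and
\[
|\la x-x',e\ra|=|\la x-x',e-(x+x')/2\ra|\le2r\sqrt N\,|x-x'| .
\]
So the first term of \eqref{contr} is at most $\b(2\sqrt{\nu''(\qs^2)}+\gamma/4+\sC r)|x-x'|^2$. By \eqref{CP}, $\mu_N\ge\b(G-\sC r)$ on $\mathcal B_{2r}$. For small $r$ and large $N$ we conclude that
\begin{equation}\label{contrb}
\la x-x',\sb(x)-\sb(x')\ra\le-\tfrac12\b\gamma|x-x'|^2,\qquad x,x'\in\mathcal B_{2r}.
\end{equation}
Since $P_e\nabla\HJ(\sigma)=0$, we also have $|\sb(e)|\le(1+\sC\b\eta)\sqrt N$. Apply \eqref{contrb} with $x'=e$. While $x_t\in\mathcal B_{2r}$, the drift of $Y_t=|x_t-e|^2/N$ is at most
\[
-\b\gamma Y_t+5+\sC\b\eta\le-\b\gamma(Y_t-r^2/4).
\]
By Lemma \ref{lem-mart}, a path started in $\mathcal B_r$ stays w.o.p.\ in $\mathcal B_{2r}$ up to time $e^{cN}$, and lies in $\mathcal B_r$ from time one onward. In particular $q(t)\ge\qs(1-2r^2)\ge\qs/2$.

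Let $x^*$ solve \eqref{hard}, started from the Gibbs measure conditioned on $\mathcal B_r$. Then (M1) follows from \eqref{ZZ}, \eqref{contrb} and Lemma \ref{lem-mart}. Given $\bJ$, the law of $(x^*_t)_{t\le S}$ restricted to $\{x^*_S\in\mathcal B_r\}$ is invariant under time reversal. This event holds w.o.p., which gives (M2). \qed

\section{Deep wells: case (c) and Theorem \ref{thm-spin}}\label{sec-c}

As $\b\downarrow\b_+$, the restoring force on the overlap vanishes, and a contraction argument in $\SN$ is no longer available. We split the motion into an overlap and an angle. The angle follows the equilibrium of the current band, with a lag controlled by the past speed of the overlap. This lag becomes small precisely when the overlap slows down.

By \eqref{betaplus}, $y\le1/(E_1-1)$. We may therefore assume that $y$ is smaller than any given absolute constant. Note that $\varphi>0$, since $q_o\ge0$.

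\subsection{Overlap and angle}
Write $x=q\sigma+\sqrt\rho\,u$, where $\rho=1-q^2$ and $u\in\mathbb S^\perp:=\SN\cap\sigma^\perp$. For $q>0$ we use the coordinate $\ell=\log(\rho/q^2)$, and regard functions of $\rho$ as functions of $\ell$. As in \cite{Sub2}, expand $\HJ$ in powers of $u$. The conditioning \eqref{CP} fixes the constant term and removes the linear one. Thus
\[
-2\b\HJ(x)=2\b NEq^p+U_\ell(u),\qquad U_\ell=\sum_{k=2}^pa_kh_k,\qquad a_k^2=4\b^2\binom pk\rho^kq^{2(p-k)},
\]
where $h_k(u)=N^{-(k-1)/2}\la g^{(k)},u^{\otimes k}\ra$ for independent standard Gaussian arrays $g^{(k)}$ on $\sigma^\perp$. Set
\[
\zeta=2\b\sqrt{p(p-1)}\,\rho\,q^{p-2},\qquad F=(1-y\zeta)(1-\zeta/y).
\]
With primes denoting derivatives in $\ell$, we have
\begin{equation}\label{derivs}
a_k'=\tfrac12(k-p\rho)a_k,\qquad(\log\zeta)'=1-\tfrac12p\rho,\qquad(\log\zeta)''=-\tfrac12p\rho q^2 .
\end{equation}
So $\zeta$ is maximal at $\rho=2/p$, where it equals $y\b/\b_+$. Equation \eqref{TAP} reads $\zeta=y$. Since binomial weights have mean $p\rho$, we also have $\sum_{k\ge2}(k-p\rho)a_k^2=q^2\zeta^2$.

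Let $Q_u$ be the projection on $\{\sigma,u\}^\perp$. By It\^o's formula, the drift of $\rho$ is
\[
q^2-\frac1N-2\b G\rho q^p+\frac1N\sum_k(k-p\rho)a_kh_k(u).
\]
Using \eqref{betaplus} and the preceding identity, we obtain
\begin{align}
d\rho&=q^2\big[F(\ell)+\Psi(\ell,u)\big]dt+o(1)\,dt+dM,\qquad d\la M\ra\le4\,dt/N,\label{rad}\\
du&=\rho^{-1}{\sf c}_\ell(u)\,dt+\rho^{-1/2}Q_u\,dB,\label{ang}
\end{align}
where $o(1)$ is deterministically small and
\[
\Psi=q^{-2}\sum_k(k-p\rho)a_k\Big(\frac{h_k(u)}N-a_k\Big),\qquad{\sf c}_\ell(u)=\frac12Q_u\nabla U_\ell(u)-\frac{N-2}{2N}u .
\]
In the clock $d\tau=dt/\rho$, equation \eqref{ang} becomes $du={\sf c}_\ell(u)d\tau+Q_ud\hat B$ for a Brownian motion $\hat B$, and the drift of $\ell$ is $F+\Psi+o(1)$. For frozen $\ell$, the angular equation is reversible for the probability measure $\pi_\ell\propto e^{U_\ell}$ on $\mathbb S^\perp$.

We work on intervals of $\ell$ on which
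\begin{equation}\label{region}
(p-2)e^\ell\le5,\qquad\zeta\le3y .
\end{equation}
There $q^{-2}\le6$, $p\rho\le5$, $\frac12\le1-y\zeta\le1$, and
\[
a_k^2\le\zeta^2\,\frac{((p-2)e^\ell)^{k-2}}{k!}\le9y^2\,\frac{5^{k-2}}{k!}.
\]
By \eqref{inj}, w.o.p.\ $\|\nabla^jh_k\|\le2k^{j+1}N^{1-j/2}$ in the ball of radius $\sqrt N$, for all $k$ and $j\le2$. We work on this event. Summing over $k$ gives an absolute constant $A\ge1$, in particular independent of $p$, such that
\begin{equation}\label{Psi}
|\Psi|\le Ay,\qquad|\Psi(\ell,u)-\Psi(\bar\ell,\bar u)|\le Ay\big(|\ell-\bar\ell|+|u-\bar u|/\sqrt N\big).
\end{equation}
In the same way, using the analogue of \eqref{contr} on $\mathbb S^\perp$ and the smallness of $y$,
\begin{equation}\label{angcontr}
\la u-\bar u,{\sf c}_\ell(u)-{\sf c}_{\bar\ell}(\bar u)\ra\le-\tfrac13|u-\bar u|^2+Ay\sqrt N\,|\ell-\bar\ell|\,|u-\bar u| .
\end{equation}

\begin{lem}\label{lem-gibbs}
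Fix $\ell$ satisfying \eqref{region} and $\ep>0$. If $u,\bar u$ are independent samples from $\pi_\ell$, then w.o.p.\ $|h_k(u)/N-a_k|\le\ep$ for all $k$, and $|\la u,\bar u\ra|\le\ep N$.
\end{lem}
\begin{proof}
Let $\mathcal Z=\int e^{U_\ell}$, with respect to the uniform probability measure on $\mathbb S^\perp$. The normalized overlap $\mathcal R$ of two uniform points satisfies $\E e^{N\mathcal R^2/4}\le2$ for large $N$. Since $\sum_ka_k^2\le\frac18$,
\[
\E\mathcal Z^2/(\E\mathcal Z)^2=\E e^{N\sum_ka_k^2\mathcal R^k}\le2 .
\]
The Paley--Zygmund inequality and Gaussian concentration of $\log\mathcal Z$ give $\mathcal Z\ge e^{-\delta N}\E\mathcal Z$ w.o.p., for each $\delta>0$. On the other hand,
\[
\E\int_{|h_k/N-a_k|>\ep}e^{U_\ell}\le2e^{-N\ep^2/2}\,\E\mathcal Z,\qquad\E\iint_{|\mathcal R|>\ep}e^{U_\ell(u)+U_\ell(\bar u)}\le2e^{-N\ep^2/8}(\E\mathcal Z)^2 .
\]
Taking $\delta$ much smaller than $\ep^2$ completes the proof.
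\end{proof}

\subsection{A closed inequality for the overlap}
Dots denote derivatives in $\tau$, and $A_1=4A^2$.

\begin{lem}\label{lem-lag}
Let $\mathcal J$ be a compact interval on which \eqref{region} holds. Start the clock $\tau$ at a stopping time at which $q>0$ and $\ell\in\mathcal J$. For every $\ep>0$, w.o.p.\ there is a $C^1$ function $\lambda$, defined until $\ell$ leaves $\mathcal J$ or $\tau=e^{cN}$, such that $\lambda_0=\ell_0$, $|\lambda-\ell|\le\ep$, and
\begin{equation}\label{lag}
|\dot\lambda-F(\lambda)|\le A_1y\,w+\ep,\qquad w_\tau:=e^{-\tau/4}+y\int_0^\tau e^{-(\tau-s)/4}|\dot\lambda_s|\,ds\le2 .
\end{equation}
\end{lem}
\begin{proof}
Fix $\delta$ much smaller than $\ep$. Let $M$ be the martingale part of $\ell$ in the clock $\tau$, and put $\lambda_\tau=\ell_\tau-\int_0^\tau e^{-(\tau-s)}dM_s$. Then $\lambda$ is $C^1$. By Lemma \ref{lem-mart}, w.o.p.\ $|\lambda-\ell|\le\delta$ and
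\begin{equation}\label{lamdot}
\dot\lambda=F(\ell)+\Psi(\ell,u)+O(\delta).
\end{equation}
In particular $|\dot\lambda|\le3$, and so $w\le1+12y\le2$.

For each $\bar\ell$ in a finite $\delta$-net of $\mathcal J$, let $\bar u$ solve $d\bar u={\sf c}_{\bar\ell}(\bar u)d\tau+Q_{\bar u}d\hat B$, started from an independent sample of $\pi_{\bar\ell}$. Given $\bJ$, this process is stationary. We claim that w.o.p.
\begin{equation}\label{statPsi}
|\Psi(\bar\ell,\bar u_\tau)|=O(\delta)\qquad\text{for all }\tau\le e^{cN}.
\end{equation}
At the times $j\delta^2$ this follows from Lemma \ref{lem-gibbs} and a union bound. Between such times, $|\bar u_\tau-\bar u_{j\delta^2}|^2/N$ has bounded drift and quadratic variation $O(1/N)$. It is thus $O(\delta^2)$ w.o.p., simultaneously for all $j$, and \eqref{Psi} gives the claim.

Set $\Delta=|u-\bar u|/\sqrt N$. By \eqref{angcontr} and the analogue of \eqref{ZZ}, the drift of $\Delta^2$ is at most $-\frac12\Delta^2+6A^2y^2|\ell-\bar\ell|^2+2/N$. By Lemma \ref{lem-mart}, w.o.p., for all points of the net and all $\tau$ in question,
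\[
\Delta_\tau^2\le4e^{-\tau/2}+6A^2y^2\int_0^\tau e^{-(\tau-s)/2}|\ell_s-\bar\ell|^2ds+\delta^2 .
\]
Given $\tau$, choose $\bar\ell$ within $\delta$ of $\ell_\tau$. Then $|\ell_s-\bar\ell|\le\int_s^\tau|\dot\lambda|+3\delta$. By Minkowski's integral inequality,
\[
\Big(\int_0^\tau e^{-(\tau-s)/2}\Big(\int_s^\tau|\dot\lambda|\Big)^2ds\Big)^{1/2}\le\sqrt2\int_0^\tau e^{-(\tau-s)/4}|\dot\lambda_s|\,ds .
\]
Hence $\Delta_\tau\le4Aw_\tau+O(\delta)$. By \eqref{Psi} and \eqref{statPsi}, $|\Psi(\ell_\tau,u_\tau)|\le4A^2yw_\tau+O(\delta)$. Inserting this in \eqref{lamdot} proves \eqref{lag}.
\end{proof}

We record two consequences, writing $F=F(\lambda)$. Since $\dot w=-w/4+y|\dot\lambda|$ and $y$ is small,
\begin{equation}\label{wdot}
\dot w\le-w/5+y|F|+y\ep .
\end{equation}
Next fix any $\ell_*$, and let $\mathcal V=\int_\lambda^{\ell_*}F+w^2$. As long as $\zeta(\lambda)\le2y$ we have $|F|\le1$. Then \eqref{lag} and \eqref{wdot} give
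\begin{equation}\label{Lyap}
\dot{\mathcal V}\le-F^2+(A_1+2)y\,w|F|-\tfrac25w^2+2\ep\le-\tfrac12F^2-\tfrac14w^2+2\ep .
\end{equation}

\subsection{Leaving the pole}
Let $\rho_-\le1/p$ be such that $\zeta(\rho_-)\le\frac56y$, and let $\ell_-$ be the corresponding value of $\ell$. For $q>0$ and $\rho\le\rho_-$ we have $F\ge\frac1{12}$. By \eqref{rad} and \eqref{Psi}, the drift of $\rho$ is then at least $\frac1{40}$. So w.o.p.\ $\rho\ge\rho_-$ at some stopping time within $41$ time units of the start. We start the clock $\tau$ at the first such time. By \eqref{lag}, $\dot\lambda>0$ whenever $\lambda=\ell_--1$. Hence
\begin{equation}\label{lower}
\lambda\ge\ell_--1
\end{equation}
for as long as Lemma \ref{lem-lag} applies.

\subsection{The case $\b>\b_+$}
Let $\rho_\alpha=1-\alpha^2<2/p$, with corresponding value $\ell_\alpha$. We may take $\rho_-=\rho_\alpha/2$, because
\[
\frac{\zeta(\rho_\alpha/2)}y=\frac12\Big(1+\frac{\rho_\alpha}{2(1-\rho_\alpha)}\Big)^{(p-2)/2}\le\frac{\sqrt e}2<\frac56 .
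\]
If $\b<2\b_+$, let $\ell_b$ be the maximizer of $\zeta$. Otherwise let $\ell_b$ be the smallest solution of $\zeta=2y$. In both cases $\ell_b>\ell_\alpha$, and by \eqref{derivs} the interval $\mathcal J=[\ell_--2,\ell_b+\frac1{10}]$ satisfies \eqref{region}. Our assumption on $q_o$ ensures that $\ell_0\le\ell_b-\log2$. Indeed $\ell_-\le\ell_\alpha-\log2$, and if $\b\ge2\b_+$ then $\ell_\alpha\le\ell_b-\log2$ by \eqref{derivs}.

\emph{No overshoot.} Put $\kappa=10A_1y\le\frac1{30}$ and $\Theta=\lambda+\kappa w$, so that $\Theta_0<\ell_b$. By \eqref{lag} and \eqref{wdot},
\begin{equation}\label{Theta}
\dot\Theta\le F+\tfrac12|F|-\tfrac1{10}\kappa w+2\ep .
\end{equation}
Suppose that $\Theta=\ell_b$, that is, $\lambda=\ell_b-\kappa w$. We claim that
\[
1-\zeta(\lambda)/y\le(\kappa w)^2-\theta,\qquad\theta:=\min\{\b/\b_+-1,\tfrac12\}>0 .
\]
If $\b<2\b_+$, then $\zeta'(\ell_b)=0$ and $|(\log\zeta)''|\le1$ to the left of $\ell_b$. So $\zeta(\lambda)/y\ge(\b/\b_+)(1-(\kappa w)^2/2)$, which gives the claim. If $\b\ge2\b_+$, then $\zeta(\lambda)/y\ge2e^{-\kappa w}\ge\frac32$, which gives it as well.

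Since $\frac12\le1-y\zeta\le1$ and $\kappa w\le\frac1{15}$, it follows that
\[
F+\tfrac12|F|\le\tfrac32(\kappa w)^2-\tfrac14\theta\le\tfrac1{10}\kappa w-\tfrac14\theta .
\]
For $\ep<\theta/8$, \eqref{Theta} now gives $\dot\Theta<0$. Therefore $\Theta$ never reaches $\ell_b$. Together with \eqref{lower}, this shows that $\lambda$ stays in $[\ell_--1,\ell_b]$, and $\ell$ does not leave $\mathcal J$, up to time $e^{cN}$.

\emph{Convergence of the overlap.} On $[\ell_--1,\ell_b]$ the only zero of $F$ is $\ell_\alpha$, and $F'(\ell_\alpha)<0$. With $\ell_*=\ell_\alpha$ we thus have $|\lambda-\ell_\alpha|^2/\sC\le\mathcal V\le\sC(F^2+w^2)$, where $\sC$ may now depend on $p$, $y$ and $\b$. By \eqref{Lyap}, $\mathcal V_\tau\le\sC e^{-\tau/\sC}+\sC\ep$. On $\mathcal J$ the clocks $t$ and $\tau$ are comparable. The argument applies to every $x^h$ with the same constants. Hence for each $\delta>0$ there is $T_1$ such that w.o.p.\ the path $x^h$ satisfies
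\begin{equation}\label{ellconv}
|\ell-\ell_\alpha|\le\delta\qquad\text{at all times }t\in[h+T_1,e^{cN}].
\end{equation}

\emph{Loss of memory.} Let $u^*$ solve \eqref{ang} with $\ell\equiv\ell_\alpha$, driven by $B$ and started from $\pi_{\ell_\alpha}$. Set $x^*=\alpha\sigma+\sqrt{\rho_\alpha}\,u^*$. Given $\bJ$, this process is stationary and reversible, so (M2) holds. Let $u$ be the angle of $x^h$ and $Z=|u-u^*|^2/N$. While \eqref{ellconv} holds, \eqref{angcontr} shows that the drift of $Z$ is at most $-\frac23Z/\rho_\alpha+O(\delta)+O(1/N)$. Lemma \ref{lem-mart} then gives (M1). By Proposition \ref{prop-memory}, this completes the proofs of Theorems \ref{thm-long} and \ref{thm-fdt}.

By (M1), $q(\infty)=\alpha$. By (M1) and Lemma \ref{lem-gibbs}, $2\b H(\infty)=2\b\Es\alpha^p+\sum_{k\ge2}a_k^2$ at $\ell=\ell_\alpha$, which is the stated formula. In the proof of Proposition \ref{prop-memory}, $D(\infty)$ was approximated by the overlap of two runs of length $T_0$ that are independent given $\bJ$. Each run is close to its own copy of $x^*$, so Lemma \ref{lem-gibbs} gives $D(\infty)=\alpha^2$. This proves Theorem \ref{thm-spin}(i).

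\subsection{The case $\b<\b_+$}
Now $\zeta<y$ everywhere, and $F\ge\theta':=\frac12(1-\b/\b_+)>0$. Let $\ell_{(j)}=\log(j/(p-2))$ for $j=3,4,5$, and fix a small admissible $\rho_-$.

Suppose that the path starts below $\ell_{(5)}$. Apply Lemma \ref{lem-lag} with $\mathcal J=[\ell_--2,\ell_{(5)}]$, and \eqref{Lyap} with $\ell_*=\ell_{(5)}$. For small $\ep$ we get $\dot{\mathcal V}\le-\theta'^2/4$, while $\mathcal V$ is bounded. In view of \eqref{lower}, w.o.p.\ $\ell$ reaches $\ell_{(5)}$ before a time $T_1$ that does not depend on $N$.

For $\ell\ge\ell_{(3)}$ we have $p\rho\ge3p/(p+1)\ge\frac94$, so $(\log\zeta)'\le-\frac18$. On $[\ell_{(4)},\ell_{(5)}]$ it follows that $\zeta\le(3/4)^{1/8}y$ and $F\ge\frac1{60}$. By \eqref{rad} and \eqref{Psi}, the drift of $\rho$ is positive on this interval when $q>0$, whatever the value of $u$. On any fixed time interval the martingale in \eqref{rad} is uniformly small w.o.p. So once the path is at or beyond $\ell_{(5)}$, it does not return to $\ell_{(4)}$ during that time interval. Letting $N\to\infty$, we conclude that
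\[
q(t)\le(1+e^{\ell_{(4)}})^{-1/2}=\sqrt{(p-2)/(p+2)}\qquad\text{for all }t\ge T_1 .
\]
This proves Theorem \ref{thm-spin}(ii). \qed

\begin{thebibliography}{99}
\bibitem{APS} M. Aizenman, R. Peled, J. Schenker, M. Shamis and S. Sodin, Matrix regularizing effects of Gaussian perturbations, \emph{Commun. Contemp. Math.} 19 (2017).
\bibitem{ABC} A. Auffinger, G. Ben Arous and J. \v Cern\'y, Random matrices and complexity of spin glasses, \emph{Comm. Pure Appl. Math.} 66 (2013).
\bibitem{AW} J.-M. Aza\"is and M. Wschebor, \emph{Level sets and extrema of random processes and fields}, Wiley, 2009.
\bibitem{BBM} A. Barrat, R. Burioni and M. M\'ezard, Dynamics within metastable states in a mean-field spin glass, \emph{J. Phys. A} 29 (1996).
\bibitem{BBMc} G. Ben Arous, P. Bourgade and B. McKenna, Exponential growth of random determinants beyond invariance, \emph{Probab. Math. Phys.} 3 (2022).
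\bibitem{BDG} G. Ben Arous, A. Dembo and A. Guionnet, Cugliandolo--Kurchan equations for dynamics of spin-glasses, \emph{Probab. Theory Related Fields} 136 (2006).
\bibitem{BSZ} G. Ben Arous, E. Subag and O. Zeitouni, Geometry and temperature chaos in mixed spherical spin glasses at low temperature: the perturbative regime, \emph{Comm. Pure Appl. Math.} 73 (2020).
\bibitem{Bor} C. Borell, The Brunn--Minkowski inequality in Gauss space, \emph{Invent. Math.} 30 (1975).
\bibitem{CS} W.-K. Chen and A. Sen, Parisi formula, disorder chaos and fluctuation for the ground state energy in the spherical mixed $p$-spin models, \emph{Comm. Math. Phys.} 350 (2017).
\bibitem{CHS} A. Crisanti, H. Horner and H.-J. Sommers, The spherical $p$-spin interaction spin-glass model: the dynamics, \emph{Z. Phys. B} 92 (1993).
\bibitem{CK} L. F. Cugliandolo and J. Kurchan, Analytical solution of the off-equilibrium dynamics of a long-range spin-glass model, \emph{Phys. Rev. Lett.} 71 (1993).
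\bibitem{DGM} A. Dembo, A. Guionnet and C. Mazza, Limiting dynamics for spherical models of spin glasses at high temperature, \emph{J. Stat. Phys.} 128 (2007).
\bibitem{DS} A. Dembo and E. Subag, Dynamics for spherical spin glasses: disorder dependent initial conditions, \emph{J. Stat. Phys.} 181 (2020); arXiv:1908.01126.
\bibitem{DS2} A. Dembo and E. Subag, Dynamics for spherical spin glasses: Gibbs distributed initial conditions, arXiv:2503.23342.
\bibitem{EMS} A. El Alaoui, A. Montanari and M. Sellke, Shattering in pure spherical spin glasses, arXiv:2307.04659.
\bibitem{GJ} R. Gheissari and A. Jagannath, On the spectral gap of spherical spin glass dynamics, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 55 (2019).
\bibitem{HS1} B. Huang and M. Sellke, Strong topological trivialization of multi-species spherical spin glasses, arXiv:2308.09677.
\bibitem{HS2} B. Huang and M. Sellke, A constructive proof of the spherical Parisi formula, arXiv:2311.15495.
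\bibitem{JT} A. Jagannath and I. Tobasco, Low temperature asymptotics of spherical mean field spin glasses, \emph{Comm. Math. Phys.} 352 (2017); arXiv:1602.00657.
\bibitem{KPV} J. Kurchan, G. Parisi and M. A. Virasoro, Barriers and metastable states as saddle points in the replica approach, \emph{J. Phys. I France} 3 (1993).
\bibitem{Sel1} M. Sellke, The threshold energy of low temperature Langevin dynamics for pure spherical spin glasses, arXiv:2305.07956.
\bibitem{Sel2} M. Sellke, On marginal stability in low temperature spherical spin glasses, arXiv:2409.15728.
\bibitem{Sub1} E. Subag, The complexity of spherical $p$-spin models: a second moment approach, \emph{Ann. Probab.} 45 (2017).
\bibitem{Sub2} E. Subag, The geometry of the Gibbs measure of pure spherical spin glasses, \emph{Invent. Math.} 210 (2017).
\bibitem{SZ} E. Subag and O. Zeitouni, Concentration of the complexity of spherical pure $p$-spin models at arbitrary energies, \emph{J. Math. Phys.} 62 (2021).
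\end{thebibliography}
\end{document}
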